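\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage, natbib}
\usepackage{algorithm, algpseudocode}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\title{Non-convergence of the Iterative Adaptive Approach\\ to Spectral Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The iterative adaptive approach (IAA) is a widely used, tuning-free method for estimating a spectrum from one or a few data vectors. Whether its iterates always converge has been open since the method was published in 2010. We show that they do not, even for uniformly sampled data and a uniform frequency grid. Started from the periodogram, IAA oscillates forever on a train of three equal pulses, for arbitrarily fine grids. When the grid has one more point than there are samples, it does so on an open set of data. Moreover, for every sample size of at least three, a sinusoid in weak noise gives rise to an attracting cycle of period two on all sufficiently fine grids, with a probability that stays bounded away from zero as the noise vanishes. In contrast, IAA converges geometrically when it is given many long snapshots of a stationary time series.
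\end{abstract}

\section{Introduction}\label{sec-intro}

High-resolution spectral estimators, such as that of \cite{Capon1969}, are built on the inverse of a covariance matrix. If only one data vector, or snapshot, is available, the sample covariance matrix has rank one and cannot be inverted. The iterative adaptive approach (IAA) of \cite{Yardibi2010} gets round this by alternating between two steps. It forms the covariance matrix implied by the current spectrum, and it re-estimates the amplitude at each frequency by least squares weighted with the inverse of that matrix. The method has no tuning parameter beyond the frequency grid, and it has become a standard tool in array processing, radar imaging \citep{Roberts2010} and spectral analysis with missing data \citep{StoicaLiLing2009}.

The theory has not kept pace. \cite{Yardibi2010} supported convergence by interpreting the update as an approximation to Gaussian maximum likelihood, and \cite{Roberts2010} discussed local convergence properties. \cite{StoicaZachariahLi2014} showed that IAA is an adaptively reweighted version of the \textsc{spice} algorithm. However, \textsc{spice} owes its global convergence to a fixed convex criterion, and the reweighting changes the criterion at every step. \cite{Shang2021} reported that they had never seen their one-bit version of IAA fail to converge, and posed the convergence of both that version and IAA itself as a problem for future research. The absence of a proof is also noted by \cite{Ollila2024}. We know of no general convergence theorem and no earlier counterexample.

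In this paper we answer the question in the negative. Our contributions are as follows.

First, we show that IAA can fail to converge from its prescribed starting value, the periodogram. In Theorem~\ref{thm-pulse} the data consist of three equally spaced pulses, and the grid may be arbitrarily fine or even continuous. In Theorem~\ref{thm-open} the grid is coarse, but the failure occurs on an open set of data.

Second, we show that stable oscillations exist for the most common test signal, a single sinusoid in weak noise. Theorem~\ref{thm-tone} produces attracting cycles of period two for every sample size of at least three.

Third, Proposition~\ref{prop-many} shows that IAA is a contraction in the classical regime where the covariance matrix of a stationary series can be estimated well.

Section~\ref{sec-method} describes the algorithm, and Section~\ref{sec-theory} states the results. Section~\ref{sec-numerical} displays the oscillation for the pulse train. All proofs are in the Appendix.

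\section{Methodology}\label{sec-method}

\subsection{Framework and notation}

Let $\by\in\mathbb{C}^N\setminus\{0\}$ be a snapshot of length $N$, and write $S=\by\by^*$, where $^*$ is the conjugate transpose. With several snapshots, $S$ is the average of the corresponding matrices. Vectors and matrices are indexed from zero, and $\preceq$ is the Loewner order. The steering vector is
\[
\ba(\omega)=\ba_N(\omega)=(1,e^{\imath\omega},\ldots,e^{\imath(N-1)\omega})^{\top}.
\]
For an integer $K>N$, let $\lambda_K$ be the uniform probability measure on the grid $\omega_k=2\pi k/K$, $0\le k<K$. We also allow $K=\infty$, in which case $\lambda_\infty$ is the uniform probability measure on the circle. A spectrum $p\ge0$ on the grid defines the Hermitian Toeplitz matrix
\[
R(p)=\int p(\omega)\,\ba(\omega)\ba(\omega)^*\,\lambda_K(d\omega).
\]

\subsection{The iterative adaptive approach}

For a positive definite matrix $R$, define
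\begin{equation}\label{eq-update}
\bh(\omega)=\frac{R^{-1}\ba(\omega)}{\ba(\omega)^*R^{-1}\ba(\omega)},\qquad \Phi(R)(\omega)=\bh(\omega)^*S\,\bh(\omega).
\end{equation}
The Capon filter $\bh(\omega)$ minimises $\bh^*R\bh$ subject to $\bh^*\ba(\omega)=1$. For one snapshot, $\bh(\omega)^*\by$ is the estimated amplitude at $\omega$, and $\Phi(R)(\omega)$ is its squared modulus. Multiplying $R$ by a positive constant does not change $\Phi(R)$, so the normalisation of $\lambda_K$ is immaterial. The method of \cite{Yardibi2010} is Algorithm~\ref{alg-iaa}.

\begin{algorithm}[htbp]
\begin{algorithmic}
\Procedure{IAA}{$S$, $K$}
\State $p^{(0)}\leftarrow\Phi(I)=\ba^*S\ba/N^2$ \Comment{the periodogram}
\For{$t=0,1,2,\ldots$}
\State $R^{(t)}\leftarrow R(p^{(t)})$
\State $p^{(t+1)}\leftarrow\Phi(R^{(t)})$
\EndFor
\EndProcedure
\end{algorithmic}
\caption{The iterative adaptive approach.}\label{alg-iaa}
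\end{algorithm}

Let $F$ be the map $R\mapsto R(\Phi(R))$, acting on positive definite Toeplitz matrices modulo positive scalars. An \emph{attracting $2$-cycle} is a pair of distinct points exchanged by $F$, at which the Jacobian of $F\circ F$ has spectral radius less than one. Such a cycle attracts an open set of starting values. By the implicit function theorem, it persists under perturbations of $F$ that are small in $C^1$.

\subsection{A real-valued representation}\label{sec-real}

Let $K=\infty$ and $S=\by\by^*$. Put $x=\tan(\omega/2)$ and $\bv_N(x)=(1,x,\ldots,x^{N-1})^{\top}$. Since $e^{\imath\omega}=(1+\imath x)/(1-\imath x)$, there is an invertible matrix $U_N$ with
\[
\ba_N(\omega)=(1-\imath x)^{-(N-1)}U_N\bv_N(x).
\]
The substitution $R=U_NGU_N^*$ identifies Hermitian Toeplitz matrices $R$ with real Hankel matrices $G$. Writing $\eta=U_N^{-1}\by$, the map $R\mapsto R(\Phi(R))$ becomes
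\begin{equation}\label{eq-hankel}
G\mapsto\mathcal{H}_N(G,\eta)=\int_{\mathbb{R}}q_{G,\eta}(x)\,\bv_N(x)\bv_N(x)^{\top}\frac{dx}{\pi(1+x^2)},\qquad
q_{G,\eta}=\frac{|\bv_N^{\top}G^{-1}\eta|^2}{(\bv_N^{\top}G^{-1}\bv_N)^2}.
\end{equation}

\section{Theory}\label{sec-theory}

We begin with a periodic pulse train observed for slightly more than two periods.

\begin{assumption}\label{assump-pulse}
For an integer $M\ge1$ and constants $\delta\in(0,1)$ and $\kappa_0\ge5$:
\begin{itemize}
\item $2M<N\le(2+\delta)M$;
\item $K=\kappa M$, where $\kappa\ge\kappa_0$ is an integer or $\kappa=\infty$;
\item $y_0,y_M,y_{2M}\in[1-\delta,1+\delta]$, and all other entries of $\by$ are zero.
\end{itemize}
\end{assumption}

\begin{thm}[Pulse train]\label{thm-pulse}
There exist absolute constants $\delta$ and $\kappa_0$ such that, under Assumption~\ref{assump-pulse}, the iterates of Algorithm~\ref{alg-iaa} do not converge. More precisely, $R^{(t)}_{00}$ is bounded away from zero, and the fitted autocorrelation $\rho^{(t)}=R^{(t)}_{M0}/R^{(t)}_{00}$ is real and satisfies
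\[
\rho^{(t)}\le0.7\quad\text{for all odd }t\ge7,\qquad \rho^{(t)}\ge0.8\quad\text{for all even }t\ge8.
\]
\end{thm}

Taking $M=\lfloor(N-1)/2\rfloor$, we obtain a counterexample for every sufficiently large $N$. The proof uses the periodicity to reduce IAA to a map of the plane. As $\delta\to0$ and $\kappa\to\infty$ this map has an explicit limit, for which we exhibit a trapping region.

The data in Theorem~\ref{thm-pulse} lie in a proper subspace. The next result shows that failure is not confined to a null set.

\begin{thm}[An open set of data]\label{thm-open}
Let $N$ be sufficiently large and $K=N+1$. There is a non-empty open set of $\by\in\mathbb{C}^N$ for which all iterates of Algorithm~\ref{alg-iaa} are well defined and
\[
p^{(t)}(0)\ge2\quad\text{for all even }t,\qquad p^{(t)}(0)\le1/5\quad\text{for all odd }t.
\]
\end{thm}

Thus IAA fails to converge with positive probability whenever $\by$ has a positive density. We now return to fine grids.

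\begin{assumption}\label{assump-tone}
We have $\by=\ba(\omega_\ast)+\sigma\boldsymbol{\xi}$, where $\omega_\ast$ is fixed, $\sigma>0$, and $\boldsymbol{\xi}$ is a standard circular complex Gaussian vector.
\end{assumption}

\begin{thm}[Sinusoid in noise]\label{thm-tone}
Let $N\ge3$, and let $\mathcal{Y}_N$ be the set of $\by$ for which IAA with $K=\infty$ has an attracting $2$-cycle. Then $\mathcal{Y}_N$ is open, and each of its points also has an attracting $2$-cycle for all sufficiently large finite $K$. Under Assumption~\ref{assump-tone},
\[
\liminf_{\sigma\to0}\mathbb{P}(\by\in\mathcal{Y}_N)>0,
\]
and for $N=3$ this lower limit is at least $\pi^{-1}\arccos\{(\sqrt{41}-3)/8\}>0.36$.
\end{thm}

The mechanism is as follows. For small $\sigma$ we study spectra with one narrow peak. To leading order, one step of IAA preserves the width of the peak and reflects its centre about the true frequency. Stability is therefore decided at the next order, where the displacement of the centre interacts with the skewness of the peak. We compute this term by residues. For an open set of noise vectors it amplifies small displacements, while large displacements widen the peak and stop the growth.

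Our last result describes a regime in which the algorithm behaves well.

\begin{assumption}\label{assump-many}
The function $f$ is continuous and positive on the circle, $\Sigma=\int f\ba\ba^*\,d\lambda_\infty$, and $e^{-0.04}\Sigma\preceq S\preceq e^{0.04}\Sigma$. In addition, $2N\le K\le\infty$.
\end{assumption}

Suppose the snapshots are the successive overlapping windows of a centred, stationary and ergodic series with spectral density $f$. By the ergodic theorem, the condition on $S$ then holds almost surely once there are enough of them.

\begin{prop}[Many snapshots]\label{prop-many}
Under Assumption~\ref{assump-many}, if $N\ge N_0(f)$, then there is a fixed point $p^{(\infty)}$ such that the iterates of Algorithm~\ref{alg-iaa} satisfy $\|\log p^{(t)}-\log p^{(\infty)}\|_\infty\le 2^{-t}$ for all $t$.
\end{prop}

Each of Theorems~\ref{thm-pulse} and \ref{thm-open} settles the convergence question. We do not prove that the periodogram lies in the basin of the cycles in Theorem~\ref{thm-tone}. It therefore remains open whether failure from the periodogram occurs on an open set of data when the grid is fine. We have not made the thresholds on $N$ and $K$ explicit, and our results do not concern the statistical accuracy of IAA when it is stopped after a fixed number of steps.

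\section{Numerical Results}\label{sec-numerical}

In the proof of Theorem~\ref{thm-pulse}, the state of the algorithm is described by two numbers $c>0$ and $d>c^2$, with $\rho=(1-c^2)/(1+c^2)$. The limiting map $\mathcal{M}:(c,d)\mapsto(c',d')$ is
\begin{equation}\label{eq-planar}
c'=c\sqrt{\frac{c+z^2}{d^2+cz^2}},\qquad d'=c\,\frac{3+4c-2z+3z^2}{c(1+z)^2+4z^2},\qquad\text{where } z=\frac{d-c}{1+c},
\end{equation}
and the periodogram corresponds to $(c,d)=(1/\sqrt5,1)$. Table~\ref{tab-orbit} lists the first seven images of this point. The only fact that we use from the table is that the seventh image lies in the interior of
\[
\mathcal{A}=[0.44,0.53]\times[3.6,4.25].
\]
Its distance from the boundary exceeds $0.04$. All later iterates are controlled by Lemma~\ref{lem-trap}.

\begin{table}[htbp]
\centering
\begin{tabular}{c|cccccccc}
$t$ & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7\\ \hline
$c$ & 0.447 & 0.334 & 0.224 & 0.255 & 0.178 & 0.374 & 0.234 & 0.483\\
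$d$ & 1.000 & 1.388 & 0.433 & 1.923 & 0.201 & 3.505 & 0.234 & 3.935\\
$\rho$ & 0.667 & 0.800 & 0.905 & 0.878 & 0.938 & 0.755 & 0.896 & 0.621
\end{tabular}
\caption{The orbit of the periodogram under \eqref{eq-planar}, to within $10^{-3}$.}\label{tab-orbit}
\end{table}

\section*{Appendix}

We prove the results in the order in which they were stated. A prime denotes the image after one step.

\begin{lemma}\label{lem-trap}
Let $(c,d)\in\mathcal{A}$, and let $(c_1,d_1)$ and $(c_2,d_2)$ be its first two images under $\mathcal{M}$. Then $0.259\le c_1\le0.294$, and $(c_2,d_2)$ lies in the interior of $\mathcal{A}$.
\end{lemma}

\begin{proof}
On $\mathcal{A}$ we have $2\le z\le2.65$. Put $W=d_1/c$ and $L=(c/c_1)^2$. Substituting $d=c+(1+c)z$ gives
\[
L=1+3c+c^2+c(1+c)\psi,\qquad \psi=\frac{2z-1-c}{c+z^2}.
\]
The function $\psi$ decreases in both $c$ and $z$ on $[0.44,0.53]\times[2,2.65]$, so $0.49\le\psi\le0.58$.

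For $w\ge0.59$, the quantity $3+4c-2z+3z^2-w\{c(1+z)^2+4z^2\}$ has the sign of $W-w$ and decreases in $c$. At $(w,c)=(0.59,0.53)$ it equals $4.8073-2.6254z+0.3273z^2$, which is positive on $[2,2.65]$. At $(w,c)=(0.64,0.44)$ it equals $4.4784-2.5632z+0.1584z^2$, which is negative there. Hence $0.59\le W\le0.64$.

Regard $c$ and $\psi$ as independent variables in $[0.44,0.53]\times[0.49,0.58]$. Then $L$, $c^2/L$ and $Lc^{-2/3}$ are monotone in each variable. For the last function, this follows from $(3+\psi)c+4(1+\psi)c^2>2$. Evaluating at the corners, we find
\[
2.824\le L\le3.342,\qquad 0.259\le c_1\le0.294,\qquad 4.88\le Lc^{-2/3}\le5.11.
\]
Therefore $b=d_1/c_1$ satisfies
\[
b=W\sqrt L\in[0.99,1.175],\qquad \sqrt{c_1}/b=(Lc^{-2/3})^{-3/4}/W\in[0.459,0.517].
\]

For the second step, $z_1=c_1(b-1)/(1+c_1)$ lies in $[-0.008c_1,0.14c_1]$, and so $\vartheta=z_1^2/c_1\le0.0196c_1\le0.006$. By \eqref{eq-planar},
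\[
c_2=\frac{\sqrt{c_1}}{b}\Bigl(\frac{1+\vartheta}{1+\vartheta/b^2}\Bigr)^{1/2}\in[0.45,0.52],\qquad
d_2=\frac{3+4c_1-2z_1+3z_1^2}{(1+z_1)^2+4\vartheta}.
\]
Finally, $d_2\ge(3+3.72c_1)/(1+0.365c_1)>3.62$ and $d_2\le4.181/0.995<4.21$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-pulse}]
\emph{Reduction to the plane.} Let $r=N-2M$. Suppose that $p(\omega)=\varpi(M\omega)$ for an even function $\varpi$, as is the case for $p^{(0)}$. The measure $\lambda_K$ is invariant under translation by $2\pi/M$, so $R(p)_{jl}=0$ unless $M$ divides $j-l$. Group the indices by their residue modulo $M$. Then $R(p)$ is the direct sum of $r$ copies of $T_3$ and $M-r$ copies of $T_2$, where $T_m=\int\varpi\,\ba_m\ba_m^*\,d\lambda_\kappa$ is real. With $D_m=\ba_m^*T_m^{-1}\ba_m$, the next spectrum is $\varpi'(M\omega)$, where
\begin{equation}\label{eq-chain}
\varpi'(\theta)=\frac{|\ba_3(\theta)^*T_3^{-1}(y_0,y_M,y_{2M})^{\top}|^2}{M^2\{(1-r/M)D_2(\theta)+(r/M)D_3(\theta)\}^2}.
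\end{equation}
This function is again even. It has at most two zeros, so the next $T_3$ is positive definite.

Let $\E$ denote averaging against $\varpi\,d\lambda_\kappa$. Put $C=\cos^2(\theta/2)$ and $\bar C=1-C$, and define
\[
c^2=\E\bar C/\E C,\qquad d=\E\bar C^2/\E(C\bar C).
\]
These are coordinates for real positive definite $T_3$ modulo scalars. They range over $\{c>0,\ d>c^2\}$, since $d>c^2$ is equivalent to $\E C^2\,\E\bar C^2>\{\E(C\bar C)\}^2$. Also $\rho=\E\cos\theta=(1-c^2)/(1+c^2)$. For unit pulses the periodogram has $\E\cos\theta=2/3$ and $\E\cos2\theta=1/3$, which gives $(c,d)=(1/\sqrt5,1)$.

\emph{The limiting map.} As $\delta\to0$ and $\kappa_0\to\infty$, the planar map defined by \eqref{eq-chain} converges, uniformly on compact sets, to the map with $r/M=0$, $\kappa=\infty$ and unit pulses. We compute this limit.

The function $e^{\imath\theta}\ba_3(\theta)^*T_3^{-1}(1,1,1)^{\top}$ is the reproducing kernel at $\theta=0$ of the span of $1$, $\cos\theta$ and $\sin\theta$ in $L^2(\varpi\,d\lambda_\infty)$. It is even, and it is orthogonal to $\bar C$ because $\bar C(0)=0$. Hence it is proportional to $dC-\bar C$. Moreover, $D_2$ is proportional to $C/\E C+\bar C/\E\bar C$, and thus to $c^2C+\bar C$. With $x=\tan(\theta/2)$ we obtain
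\[
\varpi'\propto(d-x^2)^2/(c^2+x^2)^2.
\]
Define $I_{jk}=\int_{\mathbb{R}}x^{2j}(c^2+x^2)^{-2}(1+x^2)^{-k}\,dx$. Then
\[
c'^2=\frac{d^2I_{12}-2dI_{22}+I_{32}}{d^2I_{02}-2dI_{12}+I_{22}},\qquad
d'=\frac{d^2I_{23}-2dI_{33}+I_{43}}{d^2I_{13}-2dI_{23}+I_{33}}.
\]
Partial fractions give
\begin{align*}
(I_{02},I_{12},I_{22},I_{32})&=\frac{\pi}{2(1+c)^3}\Bigl(\frac{1+3c+c^2}{c^3},\ \frac1c,\ 1,\ 1+3c+c^2\Bigr),\\
(I_{13},I_{23},I_{33},I_{43})&=\frac{\pi}{8(1+c)^4}\Bigl(\frac{4+c}{c},\ 3,\ 1+4c,\ 3+12c+16c^2+4c^3\Bigr).
\end{align*}
Substituting $d=c+(1+c)z$ and cancelling $(1+c)^2$ yields \eqref{eq-planar}.

\emph{Conclusion.} By Table~\ref{tab-orbit}, $\mathcal{M}^7(1/\sqrt5,1)$ is in the interior of $\mathcal{A}$. By Lemma~\ref{lem-trap}, $\mathcal{M}^2$ sends the compact set $\mathcal{A}$ into its interior. We have $\rho<0.68$ on $\mathcal{A}$ and $\rho>0.84$ on $\mathcal{M}(\mathcal{A})$. These properties persist under small changes of the starting point and small locally uniform changes of the map. The bounds on $\rho^{(t)}$ therefore hold for small $\delta$ and large $\kappa_0$.

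The orbit remains in a compact set. By \eqref{eq-chain}, the functions $p^{(t)}$ are uniformly bounded and $R^{(t)}_{00}$ is bounded away from zero. Pointwise convergence of $p^{(t)}$ would thus imply convergence of $\rho^{(t)}$, which is impossible.
\end{proof}

\begin{lemma}\label{lem-loo}
Let $K=N+1$, $\tilde{\ba}_k=e^{\imath\omega_k}\ba(\omega_k)$ and $\by=\sum_kc_k\tilde{\ba}_k$. If at most one of the numbers $p_k=p(\omega_k)$ is zero, then $R(p)$ is positive definite and
\[
p_k'=|c_k-\tau_k|^2,\qquad \tau_k=\frac{\sum_{j\ne k}c_j/p_j}{\sum_{j\ne k}1/p_j},
\]
where $\tau_k=c_j$ if $p_j=0$ for some $j\neq k$. In particular, $p^{(0)}_k=(K/N)^2|c_k-m|^2$, where $m=K^{-1}\sum_jc_j$.
\end{lemma}

\begin{proof}
The vectors $\tilde{\ba}_k$ sum to zero, and any $N$ of them are linearly independent. Hence $R(p)$ is positive definite, and as $\bh$ varies, $b_j=\bh^*\tilde{\ba}_j$ ranges over all sequences with sum zero. Up to a unimodular factor, the Capon filter at $\omega_k$ minimises $\sum_jp_j|b_j|^2$ subject to $b_k=1$. The minimiser has $b_j=-p_j^{-1}/\sum_{l\ne k}p_l^{-1}$ for $j\ne k$, and then $\bh^*\by=\sum_jb_jc_j=c_k-\tau_k$. The periodogram is the case $p\equiv1$.
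\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-open}]
Let $n=N-2$. Consider all $(c_k)\in\mathbb{C}^{n+3}$ at supremum distance less than $1/n$ from
\[
(0,\ 1,\ \underbrace{-n,\ldots,-n}_{n},\ n^2+2n+5),
\]
a vector whose mean is $2$. The corresponding data form an open set, because the map $(c_k)\mapsto\by$ is linear and onto. All $o(1)$ terms below are as $n\to\infty$, uniformly in the data and in $t$.

Replacing $c_k$ by $(c_k-c_0)/(c_1-c_0)$ multiplies all iterates by the same constant $1+o(1)$. We may therefore assume that $c_0=0$, $c_1=1$, $m=2+o(1)$, and
\[
\min_{j\ge2}|c_j|\ge n/2,\qquad\sum_{j\ge2}|c_j|^{-1}=O(1),\qquad\sum_{j\ge2}c_j^{-1}=-1+o(1).
\]
We may also drop the factor $(K/N)^2$ from $p^{(0)}$.

We claim that at every step $p_j=|c_j-z_j|^2$ with $|z_j|\le4$ for all $j\ge2$, and that
\begin{equation}\label{eq-claim}
p_0\ge3,\quad|p_1-1|\le1/4\quad(t\text{ even}),\qquad\qquad p_0\le1/10,\quad p_1\ge9\quad(t\text{ odd}).
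\end{equation}
This holds at $t=0$, where $z_j=m$, $p_0=4+o(1)$ and $p_1=1+o(1)$. Suppose that it holds at step $t$. Then only $p_0$ can vanish, and
\[
W:=\sum_{j\ge2}1/p_j=o(1),\qquad\phi:=-\sum_{j\ge2}c_j/p_j=1+o(1).
\]
Lemma~\ref{lem-loo} gives
\[
p_0'=\frac{|1-\phi p_1|^2}{(1+Wp_1)^2},\qquad p_1'=\Bigl|1+\frac{\phi p_0}{1+Wp_0}\Bigr|^2,\qquad
|\tau_j|\le\frac{1/p_1+1+o(1)}{1/p_0+1/p_1}\le4\quad(j\ge2),
\]
where the last bound uses $\min(p_0,p_1)\le5/4$.

If $t$ is even, then $p_0'\le1/16+o(1)$. Since $p_0/(1+Wp_0)$ increases in $p_0$, we also have $p_1'\ge16-o(1)$. If $t$ is odd, then $1\le p_1'\le1.21+o(1)$. Since $(p_1\re\phi-1)/(1+Wp_1)$ increases in $p_1$, we also have $p_0'\ge64-o(1)$. This proves \eqref{eq-claim} for large $n$, and the theorem follows on undoing the normalisation.
\end{proof}

We next prepare the proof of Theorem~\ref{thm-tone}, using the representation \eqref{eq-hankel}. Let $n=N-2$ and
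\[
\eta=(1,\eps^4\zeta_1,\ldots,\eps^4\zeta_{N-1})^{\top},\qquad\zeta\in\mathbb{C}^{N-1}.
\]
Normalise $G$ by $G_{00}=1$, and regard it as the linear functional on polynomials given by $\E x^{j+k}=G_{jk}$. We introduce coordinates $(X,V,B,\Gamma)$, where $\Gamma$ is an $n\times n$ real Hankel matrix, by setting $s=x-\E x$ and
\[
\E x=\eps^3X,\qquad\E s^2=\eps^4V,\qquad\E s^3=\eps^6VB,\qquad\E s^{j+k+4}=\eps^6\Gamma_{jk}\quad(0\le j,k<n).
\]
Let $\be=\bv_n(0)$ and $A=(\zeta_2,\ldots,\zeta_{N-1})^{\top}-V\be$. For $V>0$ and positive definite $\Gamma$, put
\[
H=\frac1{\be^{\top}\Gamma^{-1}\be},\qquad\alpha=H\be^{\top}\Gamma^{-1}A,\qquad g=1+\frac{\re\alpha}{V},\qquad J=\Bigl|1+\frac{\alpha}{V}\Bigr|^2,\qquad\theta=\frac{V}{\sqrt H}.
\]

\begin{lemma}\label{lem-expand}
Consider a point with $\eps=0$, $V>0$ and $\Gamma$ positive definite. In a neighbourhood of this point, $G$ is positive definite when $\eps>0$, the map $F$ extends to a real analytic function of $(\eps,\zeta,X,V,B,\Gamma)$, and
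\begin{align*}
X'&=-X+\eps\{\varphi_1+2\theta(4-g)X+2\theta^2(2-g)B\}+O(\eps^2),\\
V'&=V+\eps\theta V(X^2H/V^3+J-4)+O(\eps^2),\\
B'&=\varphi_2-2gX/\theta+O(\eps),\\
\Gamma'&=2V^{-1/2}\mathcal{H}_n(\Gamma,A)+O(\eps),
\end{align*}
where $\varphi_1$ and $\varphi_2$ depend only on $(\zeta,V,\Gamma)$.
\end{lemma}

\begin{proof}
For $2\le j<N$, let $\beta_j=\E s^{j+1}/(\eps^6V)$ and $P_j(s)=s^j-\E s^j-\eps^2\beta_js$. Collect these into vectors $\beta$ and $P$ of length $n$, and note that $\beta-B\be$ depends only on $(V,\Gamma)$. Under $\E$, the $P_j$ are orthogonal to $1$ and $s$, and their Gram matrix is $\eps^6\Gamma_\eps$ with $\Gamma_\eps=\Gamma+O(\eps^2)$. Hence $G$ is positive definite for small $\eps>0$.

The linear functional $x^j\mapsto\eta_j$ sends $s$ to $\eps^3(\eps\zeta_1-X)$, and $P$ to $\eps^4A_\eps$ with $A_\eps=A+O(\eps)$. Both $\Gamma_\eps$ and $A_\eps$ are polynomial in $\eps$. In the basis $(1,s,P)$ we obtain $q:=q_{G,\eta}=Q\bar Q/D^2$, where
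\[
Q=1+\frac{(\eps\zeta_1-X)s}{\eps V}+\eps^{-2}A_\eps^{\top}\Gamma_\eps^{-1}P,\qquad
D=1+\frac{s^2}{\eps^4V}+\eps^{-6}P^{\top}\Gamma_\eps^{-1}P,
\]
and $\bar Q$ is the polynomial with conjugated coefficients. We need the moments
\[
Z_j=\int_{\mathbb{R}}\frac{s^jq}{\pi(1+x^2)}\,ds,\qquad0\le j\le2N-2.
\]
The integrands are rational and are $O(s^{-2})$ at infinity, so we may use residues.

As $\eps\to0$,
\[
D(\eps^2u)\to1+\frac{u^2}V,\qquad\eps^2D(\eps u)\to\frac{u^2}V+\frac{u^4}H,\qquad\eps^6D(s)\to s^4\,\bv_n(s)^{\top}\Gamma^{-1}\bv_n(s).
\]
Put $\Omega=\sqrt{H/V}$. By Hurwitz's theorem, $D$ has one zero asymptotic to $\imath\eps^2\sqrt V$, one asymptotic to $\imath\eps\Omega$, and $n-1$ zeros with limits in the open upper half-plane. Since $D$ has degree $2N-2$, these are all of its zeros in that half-plane.

Enclose the three groups by contours that are fixed in the variables $s/\eps^2$, $s/\eps$ and $s$ respectively, the third also enclosing the pole $x=\imath$. On each contour the integrand is a power of $\eps$ times a function that is analytic up to $\eps=0$. We may therefore expand term by term. As $Z_j$ is real, only real parts are needed.

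For a real rational function $w$, let $\langle w\rangle$ be the real part of $2\imath$ times the sum of its residues in the open upper half-plane. This linear functional vanishes on odd functions and on Laurent polynomials, and it equals $\pi^{-1}\int w$ when $w$ is integrable. With $k_b=1+u^2/b^2$, we have
\[
\langle u^{-2}k_b^{-2}\rangle=-\frac3{2b},\quad\langle k_b^{-2}\rangle=\frac b2,\quad\langle u^2k_b^{-2}\rangle=\frac{b^3}2,\quad\langle u^2k_b^{-3}\rangle=\frac{b^3}8,\quad\langle u^4k_b^{-3}\rangle=\frac{3b^5}8.
\]
Write $Z_j=Z_j^{(1)}+Z_j^{(2)}+Z_j^{(3)}$ for the real parts of the three contributions.

\emph{First contour.} Here $s=\eps^2u$, $1+x^2=1+O(\eps^4)$ and $P=\eps^4\{(u^2-V)\be-u\beta+O(\eps^2)\}$. With $k=k_{\sqrt V}$,
\[
q=k^{-2}\Bigl[1-\frac{2\eps Xu}V+\eps^2\Bigl\{w(u)+2u\re\Bigl(\frac{\zeta_1}V-A^{\top}\Gamma^{-1}\beta\Bigr)+\frac{4u(u^2-V)}k\,\be^{\top}\Gamma^{-1}\beta\Bigr\}\Bigr]+O(\eps^3),
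\]
where $w$ is even. It follows that
\begin{gather*}
Z_0^{(1)}=\tfrac12\eps^2V^{1/2}+O(\eps^4),\qquad Z_2^{(1)}=\tfrac12\eps^6V^{3/2}+O(\eps^8),\qquad Z_j^{(1)}=O(\eps^9)\quad(j\ge3),\\
Z_1^{(1)}=\eps^5V^{1/2}\bigl[-X+\eps\{\re\zeta_1-V\re(A^{\top}\Gamma^{-1}\beta)+V^2\be^{\top}\Gamma^{-1}\beta\}\bigr]+O(\eps^7).
\end{gather*}
The expression in braces does not involve $X$, and the coefficient of $B$ in it is $(V^2-V\re\alpha)/H=\theta^2(2-g)$.

\emph{Second contour.} Here $s=\eps u$ and $P=\eps^2\{u^2\be+O(\eps)\}$, so that $Q=1-Xu/V+\alpha u^2/H+O(\eps)$ and
\[
q=\frac{\eps^4V^2}{u^4k_\Omega^2}\Bigl\{1-\frac{2X}Vu+\Bigl(\frac{X^2}{V^2}+\frac{2\re\alpha}H\Bigr)u^2-\frac{2X\re\alpha}{VH}u^3+\frac{|\alpha|^2}{H^2}u^4\Bigr\}+O(\eps^5).
\]
Hence $Z_j^{(2)}=O(\eps^{j+5})$ for all $j$. Using $\Omega=V^{1/2}/\theta$, we find
\begin{align*}
Z_1^{(2)}&=\eps^6V^{1/2}\theta(4-g)X+O(\eps^7),\\
Z_2^{(2)}&=\tfrac12\eps^7V^{3/2}\theta\,(X^2H/V^3+J-4)+O(\eps^8),\\
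Z_3^{(2)}&=-\eps^8V^{3/2}gX/\theta+O(\eps^9).
\end{align*}

\emph{Third contour.} Here $P=s^2\bv_n(s)+O(\eps^2)$ and $q=\eps^8s^{-4}q_{\Gamma,A}(s)+O(\eps^9)$. Thus
\[
Z_j^{(3)}=\eps^8\bigl\langle s^{j-4}q_{\Gamma,A}/(1+s^2)\bigr\rangle+O(\eps^9).
\]
The leading coefficient depends only on $(\Gamma,A)$. For $j\ge4$ it is the corresponding entry of $\mathcal{H}_n(\Gamma,A)$.

Finally, $X'=X+\eps^{-3}Z_1/Z_0$. Since $Z_1/Z_0=O(\eps^3)$, recentring at the new mean changes $Z_2/Z_0$ by $O(\eps^6)$, and changes $Z_j/Z_0$ by $O(\eps^7)$ for $j\ge3$. Adding the contributions and dividing by $Z_0=\frac12\eps^2V^{1/2}\{1+O(\eps^2)\}$ gives the four expansions, together with analyticity.
\end{proof}

The next lemma is a form of the classical averaging principle \citep[see][]{Sanders2007}. We include the short proof.

\begin{lemma}\label{lem-average}
Let $\Psi(x,z)=(x+\eps\phi(x,z,\eps,\zeta),\,\chi(x,z,\eps,\zeta))$, with $\phi$ and $\chi$ smooth. Suppose that the following hold at $(\eps,\zeta)=(0,\zeta_\ast)$:
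\begin{itemize}
\item near $x_\ast$ there is a smooth branch $\bar z(x)$ of fixed points of $\chi(x,\cdot)$, along which $\chi_z$ has spectral radius less than one;
\item the field $\bar\phi(x)=\phi(x,\bar z(x))$ vanishes at $x_\ast$, and all eigenvalues of $D\bar\phi(x_\ast)$ have negative real part.
\end{itemize}
Then, for all $(\eps,\zeta)$ close to $(0,\zeta_\ast)$ with $\eps>0$, the map $\Psi$ has a fixed point close to $(x_\ast,\bar z(x_\ast))$ at which its Jacobian has spectral radius less than one.
\end{lemma}

\begin{proof}
The matrix $D\bar\phi=\phi_x+\phi_z(I-\chi_z)^{-1}\chi_x$ is invertible at $x_\ast$, so the implicit function theorem solves $\phi=0$, $\chi=z$. At this fixed point, each eigenvalue $\mu$ of $D\Psi$ is close either to an eigenvalue of $\chi_z$ or to $1$. In the second case, by a Schur complement, $(\mu-1)/\eps$ is an eigenvalue of $\phi_x+\phi_z(\mu I-\chi_z)^{-1}\chi_x=D\bar\phi(x_\ast)+o(1)$. In both cases $|\mu|<1$.
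\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tone}]
The map $F$ depends smoothly on $\by$. For finite $K$ it is given by Riemann sums, which converge locally in $C^1$ as $K\to\infty$. This proves the first two assertions.

A frequency shift conjugates the maps with $K=\infty$, so we may take $\omega_\ast=0$. Multiplying $\by$ by a non-zero scalar does not change $F$. Since $U_N^{-1}\ba(0)=(1,0,\ldots,0)^{\top}$, we are in the setting of Lemma~\ref{lem-expand} with $\eps^4=\sigma$, and $\zeta\to((U_N^{-1}\boldsymbol{\xi})_j)_{j\ge1}$ as $\sigma\to0$. The limit is a non-degenerate circular Gaussian vector.

\emph{A criterion.} Let $g_\ast=(3-\sqrt{41})/4$ be the negative root of $4+3g-2g^2$. Fix $\zeta_\ast$. Suppose that, for $V$ near some $V_\ast>0$, the map $\Gamma\mapsto2V^{-1/2}\mathcal{H}_n(\Gamma,A)$ has a smooth branch $\Gamma(V)$ of positive definite fixed points at which its Jacobian has spectral radius less than one. Along this branch $g$, $J$, $H$ and $\theta$ are functions of $V$. With a dot denoting $d/dV$, suppose also that at $V_\ast$,
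\begin{equation}\label{eq-criterion}
g=g_\ast,\qquad\dot g>0,\qquad J<4,\qquad\dot J<0,\qquad\frac{d}{dV}\frac H{V^3}<0.
\end{equation}
We claim that $F$ then has an attracting $2$-cycle for all $(\eps,\zeta)$ close to $(0,\zeta_\ast)$ with $\eps>0$.

Apply Lemma~\ref{lem-average} to $\Psi=F\circ F$, with $x=(X,V)$ and $z=(B,\Gamma)$. By Lemma~\ref{lem-expand}, at $\eps=0$ the map $F$ exchanges the two points
\[
\bigl(\pm X,\ V,\ \varphi_2\pm2gX/\theta,\ \Gamma(V)\bigr).
\]
This gives the branch $\bar z$. At $\eps=0$ neither $B'$ nor $\Gamma'$ depends on $B$, so $\chi_z$ has spectral radius less than one.

Now add the terms of order $\eps$ over the two steps. In the first coordinate, the terms that do not change sign with $X$ cancel. Since $(4-g)+2g(2-g)=4+3g-2g^2$, we obtain
\[
\bar\phi(X,V)=\bigl(-4\theta(4+3g-2g^2)X,\ \ 2\theta V(X^2H/V^3+J-4)\bigr).
\]
By \eqref{eq-criterion}, this field vanishes at $(X_\ast,V_\ast)$, where $X_\ast=\{(4-J)V_\ast^3/H\}^{1/2}>0$. As $3-4g_\ast>0$, its Jacobian there has the sign pattern
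\[
\begin{pmatrix}0&-\\+&-\end{pmatrix}.
\]
The trace is negative and the determinant is positive, so Lemma~\ref{lem-average} applies. The resulting fixed point of $F\circ F$ is not fixed by $F$, because $F$ reverses the sign of its $X$ coordinate. This proves the claim.

\emph{The case $N=3$.} Here $n=1$ and $\mathcal{H}_1(\Gamma,A)=|A|^2$ does not depend on $\Gamma$. Thus
\[
\alpha=\zeta_2-V,\qquad g=\re\zeta_2/V,\qquad J=|\zeta_2|^2/V^2,\qquad H/V^3=2|\zeta_2/V-1|^2V^{-3/2}.
\]
If $\re\zeta_2<g_\ast|\zeta_2|/2$, then \eqref{eq-criterion} holds at $V_\ast=\re\zeta_2/g_\ast$. The limiting $\zeta_2$ has a uniformly distributed argument, so this event has probability $\pi^{-1}\arccos(-g_\ast/2)$. Fatou's lemma gives the stated bound.

\emph{General $N$.} By the claim and Fatou's lemma, it is enough to find one $\zeta_\ast$ satisfying the criterion. Let $\gamma=1-g_\ast>1.85$ and $j_0=\lfloor(n-1)/2\rfloor$, and let $\boldsymbol{u}\in\mathbb{R}^n$ be the unit impulse at $j_0$. Choose $\zeta_\ast$ so that
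\[
U_nA=-n\gamma\boldsymbol{u}-(V-1)\ba_n(0),
\]
and take $V_\ast=1$. By \eqref{eq-hankel}, $\mathcal{H}_n(\cdot,A)$ is IAA with $n$ samples and these data. At $V=1$ it has the fixed point $R=\gamma^2I$, with $p\equiv\gamma^2$.

Perturb this spectrum to $\gamma^2(1+\sum_{|l|<n}\delta_le^{\imath l\omega})$, where $\delta_{-l}=\bar\delta_l$. Let $m_l$ count how many of the two indices $j_0+l$ and $j_0-l$ lie in $\{0,\ldots,n-1\}$, so that $\sum_lm_l=2n$. To first order, the relative changes in $\ba_n^*R^{-1}\ba_n$ and in $|\ba_n^*R^{-1}U_nA|^2$ are, respectively,
\[
-\sum_l\Bigl(1-\frac{|l|}n\Bigr)\delta_le^{\imath l\omega}\qquad\text{and}\qquad\sum_lm_l\Bigl(\frac{V-1}{n\gamma}-\delta_l\Bigr)e^{\imath l\omega}.
\]
The linearised update is therefore
\[
\delta_l'=\mu_l\delta_l+\frac{m_l(V-1)}{n\gamma},\qquad\mu_l=2\Bigl(1-\frac{|l|}n\Bigr)-m_l.
\]
We have $m_l=2$, $1$ or $0$ according as $|l|<n/2$, $|l|=n/2$ or $|l|>n/2$. Hence $|\mu_l|<1$ for all $l$, and $\mu_l\le0$ whenever $m_l>0$. So there is a smooth branch $R(V)$ of linearly attracting fixed points. It is real because the data are real, and at $V=1$ it satisfies
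\[
0\le\dot\delta_l\le m_l/(n\gamma),\qquad\sum_l\dot\delta_l\le2/\gamma.
\]

Take $\Gamma(V)=2V^{-1/2}U_n^{-1}R(V)(U_n^*)^{-1}$. Then $\alpha$ is the estimated amplitude at frequency zero. It is real, with $\alpha^2=p(0)$, and it equals $-\gamma$ at $V=1$. Consequently, at $V=1$,
\[
g=g_\ast,\qquad\dot g=\gamma-\frac\gamma2\sum_l\dot\delta_l\ge\gamma-1>0,\qquad J=g_\ast^2<4,\qquad\dot J=2g_\ast\dot g<0.
\]
Moreover, $H=2V^{-1/2}/\{\ba_n(0)^*R(V)^{-1}\ba_n(0)\}$, so that
\[
\frac d{dV}\log\frac H{V^3}=-\frac72+\sum_l\Bigl(1-\frac{|l|}n\Bigr)\dot\delta_l\le-\frac72+\frac2\gamma<0.
\]
This verifies \eqref{eq-criterion} and completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-many}]
Let $\mathcal{B}$ be the set of continuous spectra with $\|\log(Np/f)\|_\infty\le0.1$. We equip it with the metric $\|\log p-\log\tilde p\|_\infty$ of \cite{Thompson1963}, in which it is complete.

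The measures $\lambda_K$ and $\lambda_\infty$ agree on trigonometric polynomials of degree less than $2N$. Approximating $f$ uniformly by polynomials of degree at most $N$, we obtain $e^{-0.01}\Sigma\preceq R(f)\preceq e^{0.01}\Sigma$ for large $N$. For $p\in\mathcal{B}$ and $R=R(p)$, it follows that
\begin{equation}\label{eq-sandwich}
e^{-0.11}\Sigma\preceq NR\preceq e^{0.11}\Sigma,\qquad e^{-0.15}NR\preceq S\preceq e^{0.15}NR.
\end{equation}

\emph{Invariance.} Let $\tilde\Sigma=\int f^{-1}\ba\ba^*\,d\lambda_\infty$. The Cauchy--Schwarz inequality gives
\[
N^2/(\ba^*\Sigma\ba)\le\ba^*\Sigma^{-1}\ba\le\ba^*\tilde\Sigma\ba.
\]
By Fej\'er's theorem applied to $f$ and $1/f$, both $\ba^*\Sigma\ba/N$ and $N/(\ba^*\Sigma^{-1}\ba)$ tend to $f$ uniformly. In particular, $p^{(0)}\in\mathcal{B}$ for large $N$.

The Kantorovich inequality states that $1\le(\boldsymbol{b}^*C\boldsymbol{b})(\boldsymbol{b}^*C^{-1}\boldsymbol{b})\le\cosh^2\tau$ when $\boldsymbol{b}$ is a unit vector and $e^{-\tau}I\preceq C\preceq e^{\tau}I$. Apply it with $\boldsymbol{b}\propto R^{-1/2}\ba$ and $C=N^{-1}R^{-1/2}\Sigma R^{-1/2}$ to get
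\[
1\le(\bh^*\Sigma\bh)(\ba^*\Sigma^{-1}\ba)\le\cosh^2(0.11)\le e^{0.013}.
\]
Hence $\|\log(N\Phi(R)/f)\|_\infty\le0.053+o(1)$, and $\mathcal{B}$ is invariant for large $N$.

\emph{Contraction.} Differentiate in a direction in which $\log p$ moves with speed at most one in the supremum norm. Then $-R\preceq\dot R\preceq R$. We have $\ba^*\dot{\bh}=0$, and $R\bh$ is always a multiple of $\ba$. Therefore $\dot{\bh}^*R\bh=0$ and $\dot{\bh}^*R\dot{\bh}=-\dot{\bh}^*\dot R\bh$. The second identity implies $\dot{\bh}^*R\dot{\bh}\le\bh^*R\bh$. By \eqref{eq-sandwich},
\[
|\dot\Phi|=2\bigl|\re\{\dot{\bh}^*(S-NR)\bh\}\bigr|\le2(e^{0.15}-1)N\bh^*R\bh\le2(e^{0.15}-1)e^{0.15}\,\Phi\le\Phi/2.
\]
Since $\mathcal{B}$ is convex in $\log p$, the update is a contraction with constant $1/2$. The result follows from Banach's fixed point theorem.
\end{proof}

\end{document}
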